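# A direct proof of the coarse Cartan–Hadamard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukaya and Oguni proved that a proper coarsely convex space is coarsely homotopy equivalent to the open cone over its ideal boundary. We give a short proof from the definitions. The ordinary exponential map is the equivalence, and one formula defines its homotopy inverse on the whole space.

## 1. Introduction

We prove the following form of [FO, Theorem 1.1]. The definitions are those of [FO] and are recalled in §2.

**Theorem.** *Let $X$ be an unbounded proper coarsely convex space with base point $o$, and give $\partial X$ a visual metric. For each $\xi\in\partial X$ choose a ray $\alpha_\xi$ from $o$ representing $\xi$. Then*
$$\exp\colon \mathcal O\partial X\to X,\qquad \exp(t\xi)=\alpha_\xi(t),$$
*is a coarse homotopy equivalence.*

The metric used in [FO] is a visual metric. In §5 we deduce that $X$ is coarsely homotopy equivalent to $\mathcal O\partial X$ for every metric of diameter at most $2$ that induces the topology of $\partial X$. The bounded case is trivial: the boundary is empty, and its cone is taken to be a point.

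**Previous work.** Higson and Roe [HR] proved the equivalence for proper geodesic hyperbolic spaces; see also Willett [W]. The general theorem is due to Fukaya and Oguni [FO], who used it to prove the coarse Baum–Connes conjecture for proper coarsely convex spaces. Other constructions of the boundary were given in [EW] and [FOY]. Engel and Wulff [EW] obtain homological consequences under weaker hypotheses, but leave the homotopy equivalence in their setting as a question. Recent work such as [L] quotes the theorem from [FO], and I know of no other proof of the general case.

The proof in [FO, §§4–5] has four stages.

1. Construct a Gromov product and a uniform structure on $X\cup\partial X$, and prove that this space is compact.
2. Consider the map $t\xi\mapsto\alpha_\xi(t^{1/\varepsilon})$, which need not be coarse. Prove that it is pseudocontinuous, and make it coarse using the radial contraction lemma of [HR].
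3. Define a logarithm on the image of this map, and prove that the cone is coarsely homotopy equivalent to the image.
4. Deform $X$ into a neighbourhood of the image by a separate construction, using a net and an inductively chosen step function.

**What is new.** We replace these stages by one explicit pair of maps. A point $x$ need not lie near any ray, but the segment from $o$ to $x$ follows some ray $\beta_x$ for a time $n(x)$ that tends to infinity with $x$. For nearby points these rays are at visual distance $O(n^{-\varepsilon})$, which is a bounded error in the cone at heights up to $n^\varepsilon$. So we put
$$\log x=r(x)\,[\beta_x],\qquad r=\text{the largest 1-Lipschitz function below } n^\varepsilon .$$
Up to bounded error, both $\exp\circ\log$ and $\log\circ\exp$ slide points toward the base point, and this proves the theorem. The proof needs no compactification of $X$, no Gromov products of interior points, no pseudocontinuity, no radial contraction lemma and no intermediate space.

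**What is borrowed.** The use of exponential and logarithmic maps goes back to [HR]. The exponent $\varepsilon$ in the logarithm and the homotopy along segments appear in [FO, §§5.3, 5.5]. Our $n(x)$ is a variant of the quantity $s_v$ of [FO, §5.5], which is shown there to tend to infinity. The formula for the Lipschitz minorant is classical [M].

Sections 3 and 4 contain the proof and use no outside results. So that nothing depends on the lemmas of [FO], §5 also checks the facts about $\partial X$ that are implicit in their statement.

## 2. Definitions

### Coarse homotopy and cones

A map $f$ of metric spaces is *bornologous* if for each $R$ the distances $d(f(y),f(y'))$ with $d(y,y')\le R$ are bounded. It is *proper* if preimages of bounded sets are bounded, and *coarse* if it is both. Two maps are *close* if they are a bounded distance apart. A map close to a coarse map is coarse.

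A *coarse homotopy* from $f$ to $g\colon Y\to Y'$ is a coarse map
$$H\colon\{(y,t): y\in Y,\ 0\le t\le \tau(y)\}\to Y'$$
with $H(y,0)=f(y)$ and $H(y,\tau(y))=g(y)$. Here $\tau\colon Y\to[0,\infty)$ is bornologous and the domain has the $\ell^1$ metric. A *coarse homotopy equivalence* is a coarse map that has a coarse inverse up to coarse homotopy.

Let $(M,\rho)$ be a metric space of diameter at most $2$. Its *open cone* $\mathcal OM$ is $[0,\infty)\times M$ with $\{0\}\times M$ collapsed to a point, with the metric
$$d(t\xi,u\zeta)=|t-u|+\min\{t,u\}\,\rho(\xi,\zeta).$$

### Coarsely convex spaces

A metric space $X$ is *proper* if its closed balls are compact. It is *coarsely convex* if there are constants $\lambda,E\ge1$ and $k,C\ge0$, a nondecreasing function $\theta\colon[0,\infty)\to[0,\infty)$, and a family of maps $\gamma\colon[0,a]\to X$, called *segments*, with the following properties. Any two points are joined by a segment. For all segments $\gamma,\eta$, all $c\in[0,1]$, and all $s,t$ for which the terms are defined,
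$$\lambda^{-1}|s-t|-k\le d(\gamma(s),\gamma(t))\le\lambda|s-t|+k,$$
$$d(\gamma(cs),\eta(ct))\le cE\,d(\gamma(s),\eta(t))+(1-c)E\,d(\gamma(0),\eta(0))+C,$$
$$|s-t|\le\theta\big(d(\gamma(0),\eta(0))+d(\gamma(s),\eta(t))\big).$$
We call $a$ the *length* of $\gamma$. From now on $X$ is unbounded, proper and coarsely convex.

A *ray* is a map $\alpha\colon[0,\infty)\to X$ that satisfies $\alpha(t)=\alpha(\lfloor t\rfloor)$ and is a limit of segments. This means that there are segments $\gamma_i$ starting at $\alpha(0)$, with lengths tending to infinity, such that $\gamma_i(n)\to\alpha(n)$ for every integer $n\ge0$. Since closed balls are compact, a diagonal argument gives:

> **(∗)** Every sequence of segments from $o$ with lengths tending to infinity has a subsequence converging to a ray from $o$.

In particular, there is a ray from $o$.

A *path* is a segment or a ray. If $\gamma_i$ converges to $\alpha$, then $\limsup_i d(\gamma_i(t),\alpha(t))\le\lambda+k$ for every real $t\ge 0$. So the inequalities above pass to rays with additive errors. With $D=2(1+E)(\lambda+k)+C$, all paths $\gamma,\eta$ satisfy
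$$\lambda^{-1}|s-t|-D\le d(\gamma(s),\gamma(t))\le\lambda|s-t|+D,\tag{1}$$
$$d(\gamma(ct),\eta(ct))\le cE\,d(\gamma(t),\eta(t))+E\,d(\gamma(0),\eta(0))+D,\tag{2}$$
$$|s-t|\le\theta\big(d(\gamma(0),\eta(0))+d(\gamma(s),\eta(t))+D\big).\tag{3}$$

### The boundary

Two rays are *equivalent* if they are close. The *ideal boundary* $\partial X$ is the set of classes $[\alpha]$ of rays from $o$. The *Gromov product* of $\xi,\zeta\in\partial X$ is
$$(\xi|\zeta)=\sup\{t: d(\alpha(t),\beta(t))\le 2D+2\text{ for some }\alpha\in\xi,\ \beta\in\zeta\}\in[1,\infty].$$
A *visual metric* is a metric $\rho$ on $\partial X$ such that, for some $0<\varepsilon<1$ and $A\ge1$,
$$A^{-1}(\xi|\zeta)^{-\varepsilon}\le\rho(\xi,\zeta)\le(\xi|\zeta)^{-\varepsilon}.\tag{4}$$
In particular $\rho\le1$. All visual metrics induce the same topology.

We write $O(1)$ for a quantity bounded in terms of $\lambda,k,E,C,\theta,\varepsilon,A$ only. We write $O_R(1)$ if the bound may also depend on $R$.

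## 3. Three lemmas

**Lemma 1.** *Let $\gamma,\eta$ be paths with $d(\gamma(0),\eta(0))\le R$ and $d(\gamma(a),\eta(b))\le R$. Then $|a-b|=O_R(1)$, and $d(\gamma(t),\eta(t))=O_R(1)$ for all $t\le\min\{a,b\}$.*

*Proof.* Say $a\le b$. First (3) bounds $b-a$. Then (1) bounds $d(\gamma(a),\eta(a))$. Finally (2) bounds $d(\gamma(t),\eta(t))$ for $t\le a$. ∎

**Lemma 2.** *Let $\xi,\zeta\in\partial X$, $\alpha\in\xi$, $\beta\in\zeta$, $t\geq0$ and $R\ge1$.*

*(a) If $d(\alpha(t),\beta(t))\le R$, then $(\xi|\zeta)\ge t/(ER)$. Hence $t^\varepsilon\rho(\xi,\zeta)\le ER$ for a metric satisfying (4).*

*(b) If $t<(\xi|\zeta)$, then $d(\alpha(t),\beta(t))\le B$, where $B=E(2D+2)+3D$.*

*Proof.* (a) By (2) with $c=1/(ER)$, we have $d(\alpha(ct),\beta(ct))\le 1+D$.

(b) Choose $u>t$, $\alpha'\in\xi$ and $\beta'\in\zeta$ with $d(\alpha'(u),\beta'(u))\le2D+2$. By (2),
$$d(\alpha'(t),\beta'(t))\le E(2D+2)+D.$$
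Also by (2), $d(\alpha(t),\alpha'(t))\le (t/v)E\,d(\alpha(v),\alpha'(v))+D$ for all $v>t$. Letting $v\to\infty$ gives $d(\alpha(t),\alpha'(t))\le D$. Likewise $d(\beta(t),\beta'(t))\le D$. ∎

For each $x\in X$, fix a segment $\gamma_x\colon[0,T_x]\to X$ from $o$ to $x$. We use the same notation in a cone: for $y=t\xi$, put $T_y=t$ and $\gamma_y(u)=u\xi$ for $0\le u\le t$.

**Lemma 3 (sliding).** *Let $Y$ be $X$ or an open cone. Let $s\colon Y\to[0,\infty)$ be a coarse map with $s(y)\le T_y$. Then every map $f\colon Y\to Y$ close to $y\mapsto\gamma_y(s(y))$ is coarsely homotopic to the identity.*

*Proof.* The maps $y\mapsto T_y$ and $(y,t)\mapsto\gamma_y(t)$ are bornologous. For $X$ this follows from Lemma 1 and (1), and for a cone both maps are 1-Lipschitz. Hence
$$H(y,t)=\gamma_y\big(\max\{s(y),\,t-1\}\big),\qquad 0\le t\le T_y+1,$$
is bornologous.

If $H(y,t)$ stays in a bounded set, then $s(y)$ and $t$ stay bounded, by (1) or by the definition of the cone metric. Since $s$ is proper, $y$ stays bounded too. So $H$ is coarse.

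We have $H(y,0)=\gamma_y(s(y))$ and $H(y,T_y+1)=y$. Redefining $H(y,0)$ to be $f(y)$ changes $H$ by a bounded amount and gives the required homotopy. ∎

## 4. Proof of the theorem

### Construction of the logarithm

For $x\in X$, let $n(x)$ be the largest integer $n\in[0,T_x]$ such that
$$d(\gamma_x(n),\beta(n))\le1\quad\text{for some ray $\beta$ from $o$.}$$
The integer $0$ always qualifies. Let $\beta_x$ be such a ray for $n=n(x)$. By Lemma 1,
$$d(\gamma_x(t),\beta_x(t))=O(1)\qquad\text{for }0\le t\le n(x).\tag{5}$$

For each positive integer $N$, the set $\{x:n(x)<N\}$ is bounded. Otherwise it contains points $x_i$ with $T_{x_i}\to\infty$, and by (∗) we may assume that $\gamma_{x_i}$ converges to a ray $\beta$. Then $d(\gamma_{x_i}(N),\beta(N))\le1$ for large $i$, which contradicts $n(x_i)<N$.

Define
$$r(x)=\inf_{y\in X}\big(n(y)^\varepsilon+d(x,y)\big),\qquad\quad \log x=r(x)\,[\beta_x]\in\mathcal O\partial X.$$
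The function $r$ is 1-Lipschitz. It is proper, because $r(x)<L$ puts $x$ within distance $L$ of the bounded set $\{y:n(y)^\varepsilon<L\}$. Taking $y=x$ and using that $n(x)$ is an integer, we get
$$r(x)\le n(x)^\varepsilon\le n(x)\le T_x.\tag{6}$$

### Step 1: exp is coarse

It is proper by (1). Suppose $d(t\xi,u\zeta)\le R$ with $t\le u$. Then $u-t\le R$, so by (1) it suffices to bound $d(\alpha_\xi(t),\alpha_\zeta(t))$.

If $t<(\xi|\zeta)$, Lemma 2(b) gives the bound. Otherwise (4) gives
$$R\ge t\rho(\xi,\zeta)\ge t^{1-\varepsilon}/A.$$
So $t=O_R(1)$, and both points lie within $O_R(1)$ of $o$.

### Step 2: log is coarse

It is proper because $r$ is. Suppose $d(x,y)\le R$, and put $m=\min\{n(x),n(y)\}$. By (5) and Lemma 1, consecutive points in the list
$$\beta_x(m),\quad\gamma_x(m),\quad\gamma_y(m),\quad\beta_y(m)$$
are at distance $O_R(1)$. So Lemma 2(a) gives $m^\varepsilon\rho([\beta_x],[\beta_y])=O_R(1)$. By (6), $\min\{r(x),r(y)\}\le m^\varepsilon$. Therefore
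$$d(\log x,\log y)\le R+m^\varepsilon\rho([\beta_x],[\beta_y])=O_R(1).$$

### Step 3: exp ∘ log is coarsely homotopic to the identity

The point $\exp(\log x)=\alpha_{[\beta_x]}(r(x))$ is within $B$ of $\beta_x(r(x))$, by Lemma 2(b) with $\xi=\zeta=[\beta_x]$. That point is within $O(1)$ of $\gamma_x(r(x))$, by (5) and (6). Apply Lemma 3 with $s=r$.

### Step 4: log ∘ exp is coarsely homotopic to the identity

Put $s(t\xi)=\min\{t,\,r(\exp(t\xi))\}$. This function is coarse, being the minimum of two nonnegative coarse functions. By Lemma 3, it suffices to show that $\log(\exp(t\xi))$ is within $O(1)$ of $s(t\xi)\,\xi$.

Let $x=\alpha_\xi(t)$ and $m=\min\{t,n(x)\}$. Since $\gamma_x(T_x)=\alpha_\xi(t)$, Lemma 1 gives
$$T_x\le t+O(1)\qquad\text{and}\qquad d(\gamma_x(m),\alpha_\xi(m))=O(1).$$
The first estimate and (6) give $r(x)-s(t\xi)=O(1)$ and $n(x)\le m+O(1)$. Hence $s(t\xi)\le n(x)^\varepsilon\le m^\varepsilon+O(1)$.

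The second estimate, (5) and Lemma 2(a) give $m^\varepsilon\rho([\beta_x],\xi)=O(1)$. Since $\rho\le1$, we conclude that
$$d\big(\log x,\ s(t\xi)\,\xi\big)=r(x)-s(t\xi)+s(t\xi)\,\rho([\beta_x],\xi)=O(1).$$

This proves the theorem. ∎

**Remark.** The Lipschitz minorant cannot be omitted. Let $X=\{(u,v)\in\mathbb R^2:v\ge u^2\}$, with straight segments and $o=(0,0)$. The only ray from $o$ is vertical. Here $n(0,v)=\lfloor v\rfloor$ while $n(2,v)\sim v/2$, so $n^\varepsilon$ is not bornologous.

## 5. Background facts about the boundary

The facts in this section are known, and none was used above. The first three show that $\partial X$ is the compact metric space of [FO, Theorem 1.1]. The fourth removes the dependence on the metric.

### Visual metrics exist

Suppose $0\le t<\min\{(\xi|\zeta),(\zeta|\chi)\}$. Lemma 2(b) gives $d(\alpha_\xi(t),\alpha_\chi(t))\le2B$, and then Lemma 2(a) gives $(\xi|\chi)\ge t/(2EB)$. Lemma 2(b) also shows that $(\xi|\zeta)=\infty$ only if $\xi=\zeta$.

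Choose $\varepsilon\in(0,1)$ with $(2EB)^\varepsilon\le2$. Then $q(\xi,\zeta)=(\xi|\zeta)^{-\varepsilon}$ is symmetric, vanishes exactly on the diagonal, and satisfies
$$q(\xi,\chi)\le2\max\{q(\xi,\zeta),q(\zeta,\chi)\}.$$
Frink's lemma ([F]; see [S]) states that for any nonnegative function $q$ with these three properties there is a metric $\rho$ with $q/4\le\rho\le q$. This gives (4).

### The boundary is compact

Given rays $\alpha_i$ from $o$, choose segments $\gamma_i$ from $o$, of length at least $i$, with $d(\gamma_i(n),\alpha_i(n))\le1$ for all integers $0\le n\le i$. By (∗), after passing to a subsequence, $\gamma_i$ converges to a ray $\alpha$. For each $n$ we then have $d(\alpha_i(n),\alpha(n))\le2$ for large $i$. So $([\alpha_i]\,|\,[\alpha])\to\infty$, that is, $[\alpha_i]\to[\alpha]$.

### Rays from other points give no new classes

Let $\alpha$ be any ray, and put $R=d(o,\alpha(0))$. The segments $\gamma_{\alpha(i)}$ have lengths tending to infinity. By Lemma 1,
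$$d(\gamma_{\alpha(i)}(t),\alpha(t))=O_R(1)\qquad\text{for }t\le\min\{i,T_{\alpha(i)}\}.$$
So a limit ray provided by (∗) starts at $o$ and is equivalent to $\alpha$.

### The metric on the boundary does not matter

This is standard; compare [HR], [W] and [FO, §2.3]. Let $\rho,\rho'$ be metrics of diameter at most $2$ that induce the same compact topology on a set $M$. We show that their cones are coarsely homotopy equivalent.

For $t>0$, let $\omega(t)$ be the supremum of $\max\{\rho,\rho'\}$ over the pairs of points where $\min\{\rho,\rho'\}\le t^{-1/2}$. By compactness, $\omega(t)\to0$ as $t\to\infty$. With the convention $1/0=\infty$, put
$$\sigma(t)=\inf_{u>0}\big(\min\{u,1/\omega(u)\}+|t-u|\big)\qquad(t\ge0).$$
Like $r$, the function $\sigma$ is 1-Lipschitz and proper. Also $\sigma(t)\le t$, and $\sigma(t)\omega(t)\le1$ for $t>0$.

The map $t\xi\mapsto\sigma(t)\xi$ from $\mathcal O(M,\rho)$ to $\mathcal O(M,\rho')$ is proper. If $t\le u$ and $d(t\xi,u\zeta)\le R$, the images are at distance at most $R+\sigma(t)\rho'(\xi,\zeta)$. There are two cases.

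- If $t\le R^2$, this is at most $R+2R^2$.
- If $t>R^2$, then $\rho(\xi,\zeta)\le R/t\le t^{-1/2}$, so it is at most $R+\sigma(t)\omega(t)\le R+1$.

So the map is coarse. By symmetry, the same formula defines a coarse map in the opposite direction. Both composites are $t\xi\mapsto\sigma(\sigma(t))\xi$, which is coarsely homotopic to the identity by Lemma 3.

Coarse homotopy equivalences compose, so the theorem gives the following.

**Corollary.** *A proper coarsely convex space $X$ is coarsely homotopy equivalent to $\mathcal O\partial X$, for every metric of diameter at most $2$ that induces the topology of $\partial X$.*

## References

[EW] A. Engel and C. Wulff, *Coronas for properly combable spaces*, arXiv:1711.06836.

[F] A. H. Frink, *Distance functions and the metrization problem*, Bull. Amer. Math. Soc. 43 (1937), 133–142.

[FO] T. Fukaya and S. Oguni, *A coarse Cartan–Hadamard theorem with application to the coarse Baum–Connes conjecture*, J. Topol. Anal. 12 (2020); arXiv:1705.05588. Section numbers refer to the arXiv version.

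[FOY] T. Fukaya, S. Oguni and T. Yamauchi, *Coarse compactifications and controlled products*, arXiv:1810.08720.

[HR] N. Higson and J. Roe, *On the coarse Baum–Connes conjecture*, in: Novikov conjectures, index theorems and rigidity, Vol. 2, London Math. Soc. Lecture Note Ser. 227, Cambridge Univ. Press, 1995, 227–254.

[L] F. Lange, *Coarse homotopy theory and shape theory*, dissertation, Universität Greifswald, 2026; arXiv:2606.14212.

[M] E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.

[S] V. Schroeder, *Quasi-metric and metric spaces*, Conform. Geom. Dyn. 10 (2006), 355–360.

[W] R. Willett, *Band-dominated operators and the stable Higson corona*, Ph.D. thesis, Pennsylvania State University, 2009.
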